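\documentclass[12pt]{amsart}
\usepackage{amsfonts, amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\cP}{{\mathcal P}}
\newcommand{\Aff}{{\mathbb A}}

\begin{document}
\pagestyle{plain}
\title{Richardson singularities from the big cell}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction and statement of the theorem}

This note derives the theorem of A.~Knutson, A.~Woo and A.~Yong \cite{KWY} on
singularities of Richardson varieties from one explicit change of variables.
The only input is the big cell of a reductive group.

Throughout, $\Bbbk$ is an algebraically closed field of any characteristic and
$G$ is a connected reductive group over $\Bbbk$. We choose opposite Borel
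subgroups $B$ and $B_-$, with unipotent radicals $U_+$ and $U_-$, common
maximal torus $T$ and Weyl group $W$. We also choose a parabolic subgroup
$P\supseteq B$ and put $d=\dim G/P$. For $v,w\in W$, the {\bf Schubert
variety}, the {\bf opposite Schubert variety} and the {\bf Richardson variety}
\cite{Richardson} are
\[X_w=\overline{BwP/P},\qquad X^v=\overline{B_-vP/P},\qquad X_w^v=X_w\cap X^v.\]

A {\bf local invariant} $\cP$ assigns a value $\cP(y,Y)$ to each closed point
$y$ of each variety $Y$, so that points with isomorphic pointed Zariski
neighborhoods receive the same value. It is {\bf preserved under products with
affine space} if $\cP((a,y),\Aff^n\times Y)=\cP(y,Y)$ always holds. It is
{\bf factorizable} with respect to a function $f_\cP$ if
\[\cP((y,z),Y\times Z)=f_\cP(\cP(y,Y),\cP(z,Z))\]
for all varieties $Y,Z$ and all $y\in Y$, $z\in Z$.

\begin{Theorem}[{\cite[Theorem~1.1]{KWY}}]
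\label{thm:main}
Assume that the local invariant $\cP$ is preserved under products with affine
space and is factorizable with respect to $f_\cP$. If a point $xP$ of $X_w^v$
lies in the cells $B\sigma P/P$ and $B_-\tau P/P$, where $\sigma,\tau\in W$, then
\[\cP(xP,X_w^v)=f_\cP(\cP(xP,X_w),\cP(xP,X^v))
=f_\cP(\cP(\sigma P,X_w),\cP(\tau P,X^v)).\]
\end{Theorem}

We show that each $p\in X_w^v$, whether or not it is $T$-fixed, admits an
isomorphism of Zariski germs
\begin{equation}
\label{eqn:germ}
\bigl(\Aff^d\times X_w^v,\ (0,p)\bigr)\ \cong\ \bigl(X_w\times X^v,\ (p,p)\bigr).
\end{equation}
Here is the idea. Some subgroup $N\subseteq G$, isomorphic as a variety to
$\Aff^d$, acts simply transitively on a neighborhood of $p$. Given $y\in X_w$
and $z\in X^v$ with $(y,z)$ near $(p,p)$, take the element $g\in N$ with $gy=z$
and factor it as $g=g_-g_+^{-1}$, with $g_-\in U_-$ and $g_+\in B$. The point
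\[r=g_+^{-1}y=g_-^{-1}z\]
then lies in both $X_w$ and $X^v$, and $(g,r)$ determines $(y,z)$.

We recall two of the applications given in \cite{KWY}.

\begin{Example}
Smoothness and Hilbert--Samuel multiplicity satisfy the hypotheses of
Theorem~\ref{thm:main}. The function $f_\cP$ is conjunction for the first and
multiplication for the second.\qed
\end{Example}

\begin{Corollary}[\cite{Billey.Coskun} for smoothness, \cite{KWY} for multiplicity]
A point $p\in X_w^v$ is smooth on $X_w^v$ exactly when it is smooth on both $X_w$ and
$X^v$. Moreover,
${\rm mult}_p\,X_w^v={\rm mult}_p\,X_w\cdot{\rm mult}_p\,X^v$.
\end{Corollary}

The surveys \cite{Speyer, Woo.Yong} discuss the theorem further, and
\cite{Baine.Hone, Dou} are recent papers that use it or the charts from its
proof.

The original argument first reduces to $P=B$. It then identifies a chart of
$X_w^v$ with a product of two transverse slices \cite[Lemmas~2.1 and~2.2]{KWY},
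using an induction through the center of a unipotent group, a diagram chase and
a tangent space criterion. Finally, it returns from the slices to the Schubert
varieties by \cite[Lemma~A.4]{Kazhdan.Lusztig}. None of these steps is needed
for (\ref{eqn:germ}). M.~Chan and N.~Pflueger
\cite[Theorem~4.1]{Chan.Pflueger} later proved a relative version, using frame
bundles and versal families of flags. Their result is for type $A$ and assumes
that the invariant is \'etale-local.

The argument closest to ours is that of M.~Brion and V.~Lakshmibai
\cite[Lemma~1]{Brion.Lakshmibai}, which builds on \cite{Brion} and on the family
of translates used by S.~Kleiman \cite{Kleiman}. To prove that $X_w^v$ is normal
and Cohen--Macaulay, they realize $U_-\times X_w^v$ as an open subset of the
fiber product $X^v\times_{G/P}(G\times^BX_w)$. This is a bundle over $X^v$ with
fiber $\overline{Pw^{-1}B}/B$. One could reach Theorem~\ref{thm:main} from
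there by following points through local trivializations and comparing that
fiber with $X_w$ by inversion in $G$. We take from them the idea that the
intersections of translates form a trivial family over the big cell. What we
add is to translate only by elements of $N$. Near the point of interest, the
total space of the family is then $X_w\times X^v$ itself, so no auxiliary variety has
to be analyzed.

Section~2 contains the whole proof. Section~3, which is not needed for
Theorem~\ref{thm:main}, recovers the equivariant and embedded refinements noted
in \cite{KWY}, as well as the product charts constructed there.

\section{Proof of Theorem~\ref{thm:main}}

Let $U_P^-$ be the unipotent radical of the parabolic subgroup that contains
$B_-$ and is opposite to $P$. We use the following textbook description of big
cells; see \cite[\S14.21]{Borel} or \cite[II.1.8--1.10]{Jantzen}.
\begin{itemize}
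\item[(a)] Multiplication $U_-\times B\to G$ is an open immersion.
\item[(b)] As a variety $U_P^-\cong\Aff^d$, and the map $U_P^-\to G/P$,
$g\mapsto gP$, is an open immersion.
\end{itemize}

Fix any $h\in G$ and set
\[N=hU_P^-h^{-1},\qquad \Omega=NhP/P,\qquad N_0=N\cap U_-B.\]
By (b), $\Omega$ is an open neighborhood of $hP$, and $g\mapsto ghP$ identifies
$N\cong\Aff^d$ with $\Omega$. Under this identification, $N$ acts on $\Omega$ by
left multiplication. By (a), $N_0$ is an open neighborhood of $1$ in $N$, and
each $g\in N_0$ factors uniquely as
\[g=g_-g_+^{-1},\qquad g_-\in U_-,\quad g_+\in B.\]
The maps $g\mapsto g_\pm$ are morphisms, and both send $1$ to $1$.

\begin{Lemma}
\label{lemma:key}
Define
\[\phi:N_0\times G/P\longrightarrow G/P\times G/P,\qquad \phi(g,r)=(g_+r,\ g_-r).\]
\begin{itemize}
\item[(i)] The map $\phi$ is an open immersion on an open set $V$ containing
$\{1\}\times\Omega$.
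\item[(ii)] If $Y$ is a $B$-stable subscheme and $Z$ is a $B_-$-stable
subscheme of $G/P$, then $\phi^{-1}(Y\times Z)=N_0\times(Y\cap Z)$ as schemes.
\end{itemize}
\end{Lemma}

\begin{proof}
(i) The map $s(g,r)=(g,g_+r)$ is an automorphism of $N_0\times G/P$, with
inverse $(g,y)\mapsto(g,g_+^{-1}y)$. The open set $V=s^{-1}(N_0\times\Omega)$
contains $\{1\}\times\Omega$. The map
\[m:N\times\Omega\to\Omega\times\Omega,\qquad m(g,y)=(y,gy),\]
is an isomorphism: with $\Omega$ identified with $N$, its inverse is
$(y,z)\mapsto(zy^{-1},y)$. Since $gg_+=g_-$, we have $\phi=m\circ s$ on $V$.

(ii) Since $g_+\in B$, we have $g_+r\in Y$ if and only if $r\in Y$. Since
$g_-\in B_-$, we have $g_-r\in Z$ if and only if $r\in Z$. Both equivalences
hold for points with values in any $\Bbbk$-scheme, so the two subschemes are
equal.
\end{proof}

\noindent
\emph{Proof of Theorem~\ref{thm:main}:}
Take $h=x$, so that $p=xP$ lies in $\Omega$, and take $Y=X_w$ and $Z=X^v$. By
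Lemma~\ref{lemma:key}, $\phi$ maps an open neighborhood of $(1,p)$ in
$N\times X_w^v$ isomorphically onto an open neighborhood of $\phi(1,p)=(p,p)$ in
$X_w\times X^v$. This is (\ref{eqn:germ}). (It also shows that the
scheme-theoretic intersection $X_w^v$ is reduced, because $X_w\times X^v$ is.)
Invariance under products with affine space, locality and factorizability
give, in that order,
\begin{align*}
\cP(p,X_w^v)&=\cP((1,p),N\times X_w^v)\\
&=\cP((p,p),X_w\times X^v)=f_\cP(\cP(p,X_w),\cP(p,X^v)).
\end{align*}
Finally, an element of $B$ carries $p$ to $\sigma P$ and preserves $X_w$, so
$\cP(p,X_w)=\cP(\sigma P,X_w)$. In the same way, an element of $B_-$ gives
$\cP(p,X^v)=\cP(\tau P,X^v)$.\qed

\section{Further consequences and remarks}

\subsection{Embedded and equivariant invariants}
The map $\phi$ is defined on the ambient spaces and does not depend on $v$ or
$w$. So Lemma~\ref{lemma:key} identifies the germs, at $(1,p)$ and $(p,p)$, of
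the embeddings
\[N\times X_w^v\subseteq N\times G/P\qquad\text{and}\qquad
X_w\times X^v\subseteq G/P\times G/P.\]
Part (ii) also applies when $Y$ and $Z$ are cells, so this identification
respects the stratifications.

For equivariance, let $h$ represent an element $u\in W$. By the Bruhat
decomposition, the resulting charts $\Omega$ cover $G/P$, so we may choose $u$
with $p\in\Omega$. This is all that the proof of Theorem~\ref{thm:main} required
of $h$. Now $T$ normalizes $N$, $U_-$ and $B$. Hence $N_0$ is stable under
conjugation by $T$, and uniqueness of the factorization gives
$(tgt^{-1})_\pm=tg_\pm t^{-1}$. It follows that $V$ is $T$-stable and $\phi$ is
$T$-equivariant. The action of $T$ on the factor $N\cong\Aff^d$ is by
conjugation, which is linear in root subgroup coordinates.

\subsection{The product charts of Knutson, Woo and Yong}
The same factorization gives a formula for the inverse of the map in
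\cite[Lemma~2.1]{KWY}, and it does so for every $P$.

Continue to let $h$ represent $u\in W$, and put $N_\pm=N\cap U_\pm$. We need one
more standard fact \cite[Proposition~14.4]{Borel}: if $H$ is a closed $T$-stable
subgroup of the unipotent radical of a Borel subgroup containing $T$, then
multiplying the root subgroups contained in $H$, in any order, is an
isomorphism of varieties from their product to $H$. Therefore both
multiplication maps
\begin{equation}
\label{eqn:products}
N_-\times N_+\to N\qquad\text{and}\qquad N_+\times N_-\to N
\end{equation}
are isomorphisms. In particular $N_0=N$, and $g_\pm\in N_\pm$ for all $g\in N$.
Every root subgroup outside $N$ fixes $uP$, so the same fact applied to $U_\pm$
gives
\[N_+uP/P=BuP/P\qquad\text{and}\qquad N_-uP/P=B_-uP/P.\]

\begin{Proposition}[{\cite[Lemma~2.1]{KWY} when $P=B$}]
\label{prop:chart}
There is a $T$-equivariant isomorphism
$\eta=(\eta_1,\eta_2):\Omega\to (B_-uP/P)\times(BuP/P)$ with $\eta_1(r)\in Br$
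and $\eta_2(r)\in B_-r$ for all $r\in\Omega$. It restricts to an isomorphism
\[X_w^v\cap\Omega\ \cong\ (X_w\cap B_-uP/P)\times(X^v\cap BuP/P).\]
\end{Proposition}

\begin{proof}
Identify $\Omega$ with $N$, so that the target becomes $N_-\times N_+$. By
(\ref{eqn:products}), each $r\in N$ determines a unique $a\in N_+$ with
$ar\in N_-$ and a unique $b\in N_-$ with $br\in N_+$. Both depend regularly and
$T$-equivariantly on $r$. As in \cite{KWY}, set $\eta(r)=(ar,br)$. In the other
direction, define the morphism
\[\theta(y,z)=g_+^{-1}y=g_-^{-1}z,\qquad\text{where }g=zy^{-1}.\]
If $(y,z)=\eta(r)$, then $g=ba^{-1}$, so $g_+=a$ and $\theta(y,z)=r$. If
$r=\theta(y,z)$, then $g_+r=y\in N_-$ and $g_-r=z\in N_+$, so $a=g_+$, $b=g_-$
and $\eta(r)=(y,z)$. Thus $\theta=\eta^{-1}$. The last assertion follows as in
Lemma~\ref{lemma:key}(ii), since $a\in B$ and $b\in B_-$.
\end{proof}

For abstract groups, the passage from $a^{-1}y=b^{-1}z$ to $zy^{-1}=ba^{-1}$ is
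a familiar manipulation of exact factorizations (Zappa--Sz\'ep products). Here
it takes the place of the induction in \cite[Lemma~2.2]{KWY}.

\begin{Example}
We write out $\phi$ for $G=GL_3$, with $P=B$ upper triangular and $u=213$. The
group $N$ consists of the matrices
\[[a,b,c]=\begin{pmatrix}1&a&0\\0&1&0\\b&c&1\end{pmatrix},\qquad
[a,b,c]\,[a',b',c']=[a+a',\,b+b',\,c+c'+ba'].\]
For $g=[a,b,c]$ we find $g_+=[-a,0,0]$ and $g_-=[0,b,c-ab]$. With
$r=[r_1,r_2,r_3]\in N\cong\Omega$, this gives
\[\phi(g,r)=\bigl([r_1-a,\ r_2,\ r_3],\ [r_1,\ r_2+b,\ r_3+c+b(r_1-a)]\bigr),\]
a triangular automorphism of $\Aff^6$. On $\Omega$, the variety $X_{231}$ is cut
out by the third coordinate and $X^{213}$ by the first. So $X_{231}\times X^{213}$
pulls back to $\{r_3=r_1=0\}=N\times(X_{231}^{213}\cap\Omega)$.\qed
\end{Example}

\end{document}
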